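# A coupling proof of the quenched Poisson limit theorem for random subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crimmins and Saussol proved that the visits of a random subshift to small sets, read on a random clock, converge to a Poisson process in almost every environment. We give a one-page proof under the same hypotheses. We generate the visits backwards in time from independent uniform variables, and generate a Poisson process from the same variables. A union bound shows that the two agree with high probability. This also gives an error bound in total variation. A separate section treats the application to random Gibbs measures, including unbounded alphabets.

## 1. The theorem

Let $(\Omega,\mathbb P,\theta)$ be an invertible ergodic probability-preserving system. Let $\sigma$ be the shift on the space $X$ of one-sided sequences over a countable alphabet, and let $\mathcal F_n$ be the $\sigma$-algebra of the first $n$ coordinates. Let $(\mu_\omega)$ be a measurable family of probability measures on $X$ with $\sigma_*\mu_\omega=\mu_{\theta\omega}$ a.s. The sample measures of an invariant measure of a random subshift of finite type form such a family.

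Fix sets $A_n\in\mathcal F_n$. Suppressing $n$ and $\omega$ from the notation, put
$$
\xi_i=1_{A_n}\circ\sigma^i,\qquad p_i=\mu_{\theta^i\omega}(A_n),\qquad T_i=p_1+\dots+p_i,\qquad 
\mathcal N_n=\sum_{i\ge1}\xi_i\,\delta_{T_i},
$$
with $T_0=0$. Under $\mu_\omega$, the variable $\xi_i$ has mean $p_i$. Also put
$$
\tau_n=\inf\{i\ge1:\xi_i=1\},\qquad q_n=\min\{j\ge1:A_n\cap\sigma^{-j}A_n\ne\emptyset\},\qquad k_n(t)=\max\{k\ge0:T_k\le t\}.
$$

The hypotheses of Crimmins and Saussol [CS] are as follows. Each inequality is assumed for a.e. $\omega$.

**(I)** $\mu_\omega(A_n\cap\sigma^{-j}A_n)$ is at most $\mu_\omega(A_n)\beta_0(j)$ for $j\le n$, and at most $\mu_\omega(A_n)\beta_1(n)$ for $j\ge n$.

**(II)** The numbers $\varepsilon_n=\operatorname{ess\,sup}_\omega\mu_\omega(A_n)$ are positive and tend to $0$.

**(III)** For all $n,m$, all $A\in\mathcal F_n$, $B\in\mathcal F_m$ and every gap $h$, the quantity
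$$
\big|\mu_\omega(A\cap\sigma^{-n-h}B)-\mu_\omega(A)\,\mu_{\theta^{n+h}\omega}(B)\big|
$$
is at most $D(\omega)\alpha(h)$, where $0<D\in L^\kappa(\mathbb P)$ for some $\kappa\in(0,1]$. Alternatively, it is always at most $\mu_\omega(A)\phi(h)$.

**(IV)** For every integer $t\ge1$ and a.e. $\omega$,
$$
\Delta_n(t):=\inf_h\Big[h\beta_1(n)+\sum_{j=q_n}^n\beta_0(j)+\min\big\{\alpha(h)k_n(t)^{1/\kappa},\,\phi(h)\big\}+(h+n)\varepsilon_n\Big]\longrightarrow0 .
$$

If only one of $\alpha,\phi$ is given, the other is omitted from the minimum. As in the proof in [CS], $h$ ranges over the gaps for which (III) is assumed; it does not matter below whether $0$ is one of them. The dependence of $k_n$ on the time horizon $t$ is implicit in [CS].

Let $\Pi$ be a Poisson process of rate one on $[0,\infty)$. Moving each of its points to the right, up to the next $T_i$, gives the rounded process
$$
\Pi_n=\sum_{i\ge1}\Pi\big((T_{i-1},T_i]\big)\,\delta_{T_i}.
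$$

**Theorem A.** *Assume (I)–(IV). For a.e. $\omega$, the following hold under $\mu_\omega$.*

*(a) $\mathcal N_n$ converges in distribution to $\Pi$ in the vague topology.*

*(b) $\sup_{j\ge0}\big|\mu_\omega(\tau_n>j)-e^{-T_j}\big|\to0$.*

*(c) There is $\Gamma(\omega)<\infty$ such that, for all $n$ and $t$,*
$$
d_{TV}\big(\mathcal N_n|_{[0,t]},\,\Pi_n|_{[0,t]}\big)\le 2\max\{t,\Gamma(\omega)\}\,\Delta_n(t).
$$

### Previous work

Parts (a) and (b) are the main theorem of [CS], Theorem 9 there. It followed work on random systems that assumed mixing of the marginal measure [RSV, RT, FFMV]. The proof in [CS] is the only one I know under these hypotheses. It verifies Kallenberg's convergence criterion through nine lemmas (4–8 and 14–17), including a recursion for the probability of avoiding a finite union of intervals. A further argument gives the uniformity in (b).

Later quenched Poisson and compound Poisson theorems, under different hypotheses, use spectral perturbation [AFGV], block approximation [AHV], or mixing of all orders [Au]. For deterministic systems, [CC] and [BS] obtain total variation bounds by replacing the indicators with independent ones, one at a time. A recent approach uses generating functions [KKP].

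### What is new

The main contribution is the proof in Section 2. It has one elementary lemma, proved in full. Apart from basic facts about weak convergence, it uses only Birkhoff's theorem. It needs no Kallenberg criterion, Laplace functional or Stein equation, and no recursive or telescoping estimate. It also gives (c), which is not in [CS]: the expression in (IV) is itself an error bound.

The ingredients are classical. Coupling dependent indicators through uniform variables is Serfling's method [Se]; see also [Fr] and, for independent indicators, [HL]. Opening a gap before using mixing is standard [HSV, RSV, CS]. The usefulness in dynamics of conditioning only on the future is stressed in [CC]. Our observation is that Serfling's coupling, run backwards against the increments of $\Pi$ on the grid $(T_i)$, gives the whole theorem.

Section 3 is not needed for Theorem A. It uses the same lemma to prove the Poisson limit for random Gibbs measures, the second result of [CS], directly from the definition of those measures. It also corrects a mixing claim made there for unbounded alphabets.

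## 2. Proof of Theorem A

**Lemma.** *Let $\xi_1,\dots,\xi_k$ be any $\{0,1\}$-valued random variables, with means $p_i$. They can be coupled with independent variables $\eta_i\sim\mathrm{Poisson}(p_i)$ so that, for all integers $g_1,\dots,g_k\ge1$,*
$$
P(\xi\ne\eta)\le2\sum_{i=1}^k\Big(\gamma_i+\sum_{i<j<i+g_i}E[\xi_i\xi_j]+\sum_{i\le j<i+g_i}p_ip_j\Big).\tag{1}
$$
*Here $\gamma_i$ is the maximum of $\operatorname{Cov}(\xi_i,1_B)$ over events $B$ determined by $(\xi_j)_{j\ge i+g_i}$, and all indices $j$ are at most $k$.*

*Proof.* Write $P(\xi_i=1\mid\xi_{i+1},\dots,\xi_k)=\pi_i(\xi_{i+1},\dots,\xi_k)$, with $\pi_i:\{0,1\}^{k-i}\to[0,1]$. Take independent uniform variables $U_1,\dots,U_k$ on $[0,1]$. We realise the law of $\xi$ by setting
$$
\xi_i=1\{U_i\le\pi_i(\xi_{i+1},\dots,\xi_k)\},\qquad i=k,k-1,\dots,1.
$$
Let $\eta_i$ be a function of $U_i$ alone, with law $\mathrm{Poisson}(p_i)$, equal to $1$ on $[0,p_ie^{-p_i}]$ and to $0$ on $(1-e^{-p_i},1]$. Then $\eta_i=1\{U_i\le p_i\}$ unless $p_ie^{-p_i}<U_i\le p_i$, which has probability at most $p_i^2$.

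The variable $\pi_i=\pi_i(\xi_{i+1},\dots,\xi_k)$ is independent of $U_i$ and has mean $p_i$. Hence, with $B=\{\pi_i>p_i\}$,
$$
P(\xi_i\ne\eta_i)-p_i^2\le E|\pi_i-p_i|=2E[(\pi_i-p_i)1_B]=2E[(\xi_i-p_i)1_B].
$$
Define $B'$ like $B$, but with the arguments $\xi_j$, $i<j<i+g_i$, of $\pi_i$ replaced by $0$. Then $|1_B-1_{B'}|\le\sum_{i<j<i+g_i}\xi_j$, so
$$
E[(\xi_i-p_i)1_B]\le\gamma_i+\sum_{i<j<i+g_i}E[(\xi_i+p_i)\xi_j].
$$
Sum over $i$. ∎

**Step 1: insert the hypotheses.** We use (III) only with $A=A_n$ and with $B$ in the countable algebra generated by the sets $\sigma^{-j}A_n$. So we may fix a typical $\omega$ for which (IV) holds, and for which equivariance and all the required inequalities hold at every $\theta^i\omega$. By Birkhoff's theorem, $T_i\to\infty$ for each $n$. Since $\kappa\le1$, the same theorem gives $\Gamma(\omega)<\infty$ with
$$
\sum_{i=1}^kD(\theta^i\omega)\le\Big(\sum_{i=1}^kD(\theta^i\omega)^\kappa\Big)^{1/\kappa}\le\Gamma(\omega)\,k^{1/\kappa}\qquad\text{for all }k.
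$$
If only $\phi$ is given, take $\Gamma=0$.

Apply the Lemma under $\mu_\omega$, with $k=k_n(t)$ and every $g_i=n+h$. By equivariance, hypotheses (III), (I) and (II) at $\theta^i\omega$ and its iterates bound the three terms in (1), respectively, by
$$
D(\theta^i\omega)\alpha(h)\ \text{ or }\ p_i\phi(h),\qquad\quad 
p_i\Big(\sum_{j=q_n}^n\beta_0(j)+h\beta_1(n)\Big),\qquad\quad 
p_i(n+h)\varepsilon_n .
$$
Sum over $i$, use $\sum_{i\le k}p_i\le t$, and take the infimum over $h$. This gives
$$
e_n(t):=P(\xi\ne\eta)\le2\max\{t,\Gamma(\omega)\}\,\Delta_n(t)\longrightarrow0.\tag{2}
$$

**Step 2: read off the conclusions.**

*(c)* We have $\mathcal N_n|_{[0,t]}=\sum_{i\le k}\xi_i\delta_{T_i}$, while $\Pi_n|_{[0,t]}$ has the law of $\sum_{i\le k}\eta_i\delta_{T_i}$. Their total variation distance is therefore at most $e_n(t)$.

*(b)* For $j\le k$ we have $P(\eta_1=\dots=\eta_j=0)=e^{-T_j}$, so $|\mu_\omega(\tau_n>j)-e^{-T_j}|\le e_n(t)$. For $j>k$, both numbers lie in $[0,e^{-T_k}+e_n(t)]$ by monotonicity. Since $T_k>t-\varepsilon_n$, the supremum in (b) is at most $e_n(t)+e^{\varepsilon_n-t}$. Let $n\to\infty$, then $t\to\infty$.

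*(a)* Rounding moves each point by at most $\varepsilon_n$, so $\Pi_n\to\Pi$ vaguely, almost surely. The vague topology is given by a metric $\sum_l2^{-l}\min\{1,|\zeta(f_l)-\zeta'(f_l)|\}$, where the $f_l$ are continuous with compact support. In this metric, restriction to $[0,t]$ moves every measure by at most some $\rho(t)$, where $\rho(t)\to0$ as $t\to\infty$. So for every $1$-Lipschitz function $\Phi$ with values in $[0,1]$,
$$
|E\Phi(\mathcal N_n)-E\Phi(\Pi)|\le e_n(t)+2\rho(t)+|E\Phi(\Pi_n)-E\Phi(\Pi)|.
$$
Let $n\to\infty$, then $t\to\infty$. This proves Theorem A. ∎

**Remark (why backwards).** The $\phi$-mixing bound is proportional to the probability of the *earlier* event. Conditioning on the future makes the rare event $\{\xi_i=1\}$ the earlier one, and the errors $p_i\phi(h)$ sum to at most $t\phi(h)$. Conditioning on the past would give only $k_n(t)\phi(h)$, which (IV) does not control. For the same reason, the usual Chen–Stein bound [AGG], which conditions on both sides, does not apply directly.

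## 3. Supplement: random Gibbs measures

Consider a random subshift of finite type with finite alphabets $\{1,\dots,b(\omega)\}$, where $b\ge2$. Its transition matrices $Q(\omega)$ have no zero row or column. Assume that, for some fixed $M$, every product $Q(\omega)\cdots Q(\theta^{M-1}\omega)$ has only positive entries.

Let $(\mu_\omega)$ be an invariant random Gibbs measure in the sense of [BG, CS]. We use only the following part of the definition. Under $\mu_\omega$, conditionally on $\sigma^jx=s$, each admissible initial word $u$ of length $j$ has probability $F_j(us)$ proportional to
$$
W_j(us),\qquad\text{where}\quad W_j(x)=H(\omega,x)\exp\sum_{i<j}\psi(\theta^i\omega,\sigma^ix).
$$
The functions $\psi(\omega,\cdot)$ and $\log H(\omega,\cdot)$ vary by at most $ar^l$ on each $l$-cylinder of the fibre, for all $l\ge0$. Here $a\ge0$ and $0<r<1$ are constants.

Below, $C$ and $c$ denote positive constants that depend only on $a,r,M$.

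**Theorem B.** *Let $A_n$ be the $n$-cylinder of a non-periodic point $y$, and suppose that $\int\mu_\omega(A_n)\,d\mathbb P>0$ for all $n$. Then (I) and (II) hold with exponential rates, $q_n\to\infty$, and conclusions (a) and (b) hold. For $n\ge C$, the distance in (c) is at most $Cte^{-cq_n}$. If $b$ is bounded, then (III) holds with exponentially decaying $\phi$, and (IV) follows by taking $h=n$.*

Theorem 12 of [CS] asserts exponential $\phi$-mixing without assuming that $b$ is bounded. The example at the end shows that this can fail. The Poisson limit still holds because the Lemma allows the gap to depend on $i$.

*Proof.* Fix $m\ge M$ with $r^m\le1/4$, and fix a typical $\omega$. Let $1/w_j$ be the number of admissible words on the positions $[j,j+m)$. Then $0<w_j\le1/2$.

**Probabilities of words.** Let $j\ge m$, and condition on all symbols outside $J_j=[j-m,j+2m)$. Changing the symbols in $J_j$ changes $W_{j+2m}$ by a factor of at most $\Lambda=\exp(3ma+a/(1-r))$. By aperiodicity, every admissible word on the middle third extends to an admissible filling of $J_j$. So there are at least $1/w_j$ fillings, and each has conditional probability at most
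$$
\frac{\Lambda}{\Lambda+1/w_j-1}\le\min\Big\{\frac{\Lambda}{\Lambda+1},\ \Lambda w_j\Big\}.
$$
Apply this to disjoint blocks of length $3m$ inside an interval $I$. Given the symbols outside $I$, any prescribed word on $I$ has conditional probability at most
$$
Ce^{-c|I|},\qquad\text{and at most}\quad Cw_je^{-c|I|}\ \text{ if }J_j\subset I.\tag{3}
$$
The first bound gives (II). It also gives (I), since a return at time $j$ prescribes $\min(j,n)$ further consecutive symbols.

**Mixing.** We claim that, for $A\in\mathcal F_n$ and any event $B$ determined by $\sigma^{n+Lm}x$,
$$
|\operatorname{Cov}_{\mu_\omega}(1_A,1_B)|\le\mu_\omega(A)\prod_{l=0}^{L-1}(1-c_0w_{n+lm}),\tag{4}
$$
where $K=2a/(1-r)$ and $c_0=e^{-4K}/(2\Lambda)$. We use the classical device of subtracting a constant at each step; compare [Bo].

Call a function $f\ge0$ on a fibre *$z$-regular* if $f(s)\le e^{zr^l}f(s')$ whenever $s$ and $s'$ share their first $l\ge1$ symbols. Summing the variations shows that each function $s\mapsto F_j(us)$, taken to be $0$ where $us$ is inadmissible, is $K$-regular. Hence so is $f_0(s)=\mu_\omega(A\mid\sigma^nx=s)$.

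Let $f$ be $4K$-regular on the fibre at time $j$. Its conditional expectation given the sequence $m$ steps later is
$$
\mathcal Lf(s)=\sum_uF_m(us)f(us),
$$
with $F_m$ taken at $\theta^j\omega$. This function is $2K$-regular, because $r^m\le1/4$.

Choose a point $x^*$ with $f(x^*)\ge\int f$. For every $s$, aperiodicity gives an admissible $us$ with the same first symbol as $x^*$. For this word, $f(us)\ge e^{-4K}\int f$ and $F_m(us)\ge w_j/\Lambda$. Therefore $\mathcal Lf\ge2c_0w_j\int f$.

Subtracting at most half the infimum of a function turns a ratio bound $e^z$ into $2e^z-1\le e^{2z}$. So $\mathcal Lf-c_0w_j\int f$ is again $4K$-regular, and its integral is $(1-c_0w_j)\int f$. Iterating from $f_0$, we find that $\mu_\omega(A\mid\sigma^{n+Lm}x)$ is a constant plus a nonnegative function whose integral is the right side of (4). This proves (4).

If $b$ is bounded, the $w_j$ are bounded below, and (4) gives exponential $\phi$-mixing.

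**Choice of gaps.** Let $n\ge4m$. For a given $i$, write $v_l=w_{i+n+lm}$. By Poincaré recurrence for $\theta^m$, we have $\sum_lv_l=\infty$. Let $L$ be least with $\sum_{l<L}v_l\ge n$, and put $g_i=n+Lm$. We bound the $i$th summand of (1).

- By (4) at $\theta^i\omega$, we have $\gamma_i\le p_ie^{-c_0n}$.
- By (I) and (II), the indices $j<i+n$ contribute at most $Cp_i(e^{-cq_n}+ne^{-cn})$.
- Suppose $lm\le j-i-n<(l+1)m$, where $0\le l<L$. Then $[j,j+n)$ contains $J_{i+n+(l+2)m}$ and is disjoint from $[i,i+n)$. By (3), both $E[\xi_i\xi_j]$ and $p_ip_j$ are at most $Cp_iv_{l+2}e^{-cn}$. Since $\sum_{l<L+2}v_l\le n+2$, these indices contribute at most $Cp_ine^{-cn}$.

As $q_n\le n$, summing over $i\le k_n(t)$ and adjusting the constants gives $e_n(t)\le Cte^{-cq_n}$.

The sequence $q_n$ is nondecreasing. If it were eventually equal to $q$, then $\sigma^qy=y$. Hence $q_n\to\infty$ and $e_n(t)\to0$. Step 2 of Section 2 now applies unchanged. ∎

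**Example (uniform mixing can fail).** Let the environment be an i.i.d. sequence $(N_i)_{i\in\mathbb Z}$ of positive integers with unbounded support and $E\log N_0<\infty$. The symbols at time $i$ are the pairs $(z_i,d_i)\in\{\pm1\}\times\{0,\dots,N_i\}$. The only transition rule is that $z_{i+1}=-z_i$ if $d_i=0$, and $z_{i+1}=z_i$ otherwise.

This subshift is aperiodic with $M=2$, and with $\psi=0$ it satisfies the integrability assumptions of [CS]. Taking $z_0,d_0,d_1,\dots$ independent and uniform gives the invariant Gibbs measure, with $H=1$. However,
$$
\operatorname{Cov}_{\mu_\omega}\big(1_{\{z_0=1\}},1_{\{z_{h+1}=1\}}\big)=\frac14\prod_{i=0}^{h}\frac{N_i-1}{N_i+1}
$$
has essential supremum $1/4$. Any $\phi$ satisfying (III) therefore has $\phi(h)\ge1/2$ for every $h$.
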